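# Conformal welding and convergence of Rayleigh's method for deep sinusoidal gratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse Rayleigh's method for diffraction by a sound-soft sinusoidal grating. The series on which it is based is known to diverge in the grooves once the maximal slope exceeds $0.448$. We prove that the method nevertheless converges geometrically above the crests for all slopes up to $20$, at every frequency and angle of incidence. We also find the sharp threshold for convergence up to the surface, which is $0.5863\ldots$

## 1. Introduction

Let a plane wave fall on the curve $\Gamma=\{y=-h\cos x\}$, $h>0$, and let $\Omega$ be the region above $\Gamma$. The scattered field solves
$$
\begin{cases}
\Delta u+k^2u=0&\text{in }\Omega,\\
u=-e^{i\alpha x+\gamma_0y}&\text{on }\Gamma,\\
u=\sum_{n\in\mathbb Z}A_nu_n&\text{for }y>h,
\end{cases}
\qquad u_n=e^{i(\alpha+n)x-\gamma_ny}.
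\tag{1.1}
$$
Here $k>0$, $|\alpha|<k$, and $\gamma_n=\sqrt{(\alpha+n)^2-k^2}$ is taken in $[0,\infty)\cup-i[0,\infty)$. The period is normalized to $2\pi$, so $h$ is the maximal slope.

Rayleigh [16] computed the amplitudes $A_n$ by inserting the series into the boundary condition and comparing Fourier coefficients. In truncated form this is the *Rayleigh–Fourier method*: one takes $u^N=\sum_{|n|\le N}A_n^Nu_n$, where
$$
\sum_{|n|\le N}I_{m-n}(\gamma_nh)A_n^N=-I_m(-\gamma_0h),\qquad |m|\le N,
\tag{1.2}
$$
and $I_m$ is the modified Bessel function.

The derivation assumes that the series converges on $\Gamma$. This is the *Rayleigh hypothesis*, and it is false for $h>0.448$. Yet (1.2) gives accurate amplitudes for much deeper gratings. The problem is to decide whether the method really converges there, and where.

### 1.1. Main results

**THEOREM 1.1.** *Let $0<h\le20$, $k>0$ and $|\alpha|<k$. For all large $N$, the system (1.2) has a unique solution. For every $y_0>h$ there are $C>0$ and $\theta<1$ such that*
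$$
\sup_{y\ge y_0}|u^N-u|\le C\theta^N .
$$
*In particular, $A_n^N\to A_n$ geometrically for every $n$.*

**REMARK 1.2.** This range is more than $44$ times that of the Rayleigh hypothesis, and includes grooves six periods deep. Wood anomalies, where some $\gamma_n$ vanishes, are allowed. The theorem concerns exact arithmetic, and we do not claim that $20$ is optimal.

Inside the grooves there is a sharp threshold. Set
$$
H=\sqrt{1+h^2},\qquad a_0=\operatorname{arsinh}\frac1h,\qquad \eta=H-a_0=\min_{a\in\mathbb R}(h\cosh a-a).
$$
The classical constant $0.448$ is the root of $h+\eta=0$. Let $h_\sharp=0.5863\ldots$ be the unique root in $(0,1)$ of
$$
h+\eta=2e^{(3\eta-h)/2-1}.
\tag{1.3}
$$

**THEOREM 1.3.** *Let $k>0$ and $|\alpha|<k$.*

1. *If $h<h_\sharp$, then $u^N\to u$ uniformly on $\overline\Omega$, at a geometric rate.*
2. *If $h>h_\sharp$, and $u^N$ is any solution of (1.2) for each large $N$, then $\limsup\|u^N\|_{L^2(\Gamma)}^{1/N}>1$, the norm being taken over one period.*

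Thus for $h_\sharp<h\le20$ the approximations are unbounded on the surface and still converge to the correct field above the crests.

### 1.2. Related results: the Rayleigh hypothesis and the Rayleigh method

Petit and Cadilhac [14] proved that the hypothesis fails above $0.448$, and Millar [11] proved that it holds below. Other profiles are treated in [6, 18].

Numerical work has long indicated that the method survives this failure; see Wirgin [21] and Berman and Perkins [2]. From high-precision computations, Tishchenko [17] argued that it works at any depth. The controversy is discussed in [20], and Rayleigh's representation is still taken as an assumption in recent work [22].

Convergence is known for least-squares variants, where it follows from completeness of the modes [1, 7, 12, 15]. That argument does not apply to (1.2), whose trial and test spaces differ. The closest result we know is due to Kazandjian [8]: the Rayleigh–Fourier amplitudes converge whenever those of the transposed (Waterman–Fourier) method do. We know of no earlier proof that either method converges beyond the limit $0.448$.

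### 1.3. Contributions

#### 1.3.1. The static model

Take $k=\alpha=0$ and $w=e^{ix}$. Up to constants, the traces of the modes with $n>0$ are the powers of one function $Z(w)$. We factor it as
$$
Z=E\circ V,\qquad E(v)=e^{v-1}/v,
$$
where $V$ is conformal in the unit disc and $V(0)=\infty$. This is a conformal welding, and it is explicit in terms of the Lambert function.

In the variable $v=V(w)$, the trial function $Z^n$ has a pole of order $n$ at $0$, and the test function $w^{-m}$ has a pole of order $m$ at $\infty$. The method is therefore governed by circles in the $v$-plane, whereas the series is governed by horizontal lines. The factorization plays the part of the Wiener–Hopf factorization in the finite section method [5].

#### 1.3.2. Deep grooves

For large $h$, the relevant disc in the $v$-plane extends across neighbouring crests. The main geometric step, Lemma 4.1, shows that reflection in the wall of a groove maps this part back into the disc.

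We combine it with the duality of [8], a compactness argument, and a $\bar\partial$ argument in the spirit of [10]. Positive frequencies contribute only Volterra terms, as in Vekua's theory [19].

### 1.4. Structure of the paper

Section 2 collects standard facts. Section 3 recalls the obstruction to the Rayleigh hypothesis, constructs $V$, and states the key stability estimate, which is proved in Section 4. Section 5 gives the estimates needed inside the grooves. Both theorems are proved in Section 6.

## 2. Functional setting

### 2.1. Traces and outgoing solutions

Let $\mathbb T$ be the unit circle and $\mathbb D_\rho=\{|v|<\rho\}$. We use
$$
c(w)=\frac{w+w^{-1}}2,\qquad\langle f,\sigma\rangle=\frac1{2\pi}\int_0^{2\pi}(f\sigma)(e^{ix})\,dx,\qquad\mathcal T_N=\operatorname{span}\{w^m:|m|\le N\}.
$$
After removal of the factor $e^{i\alpha x}$, the traces of $u_n$ and $u$ on $\Gamma$ are
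$$
\psi_n(w)=w^ne^{\gamma_nhc(w)},\qquad g(w)=-e^{-\gamma_0hc(w)}.
$$
With $U^N=\sum A_n^N\psi_n$, the system (1.2) says that $\langle U^N-g,\sigma\rangle=0$ for all $\sigma\in\mathcal T_N$. The symmetry $(n,w,\alpha)\mapsto(-n,1/w,-\alpha)$ turns each statement about $n>0$ into one about $n<0$.

For $f\in H^{1/2}(\mathbb T)$, there is a unique outgoing quasi-periodic solution $u[f]$ with trace $e^{i\alpha x}f$, and it depends continuously on $f$ in $H^1_{loc}(\overline\Omega)$. This holds for all $k$ and $\alpha$, because $\Gamma$ is a graph [4, 9].

The Green function vanishes on the analytic curve $\Gamma$. It is therefore analytic up to $\Gamma$, uniformly for poles in a compact set $S\subset\Omega$ [13]. Hence there is $\theta<1$ with
$$
\sup_S\big(|u[f]|+|\nabla u[f]|\big)\le C[f]_\theta,\qquad[f]_\theta:=\sum_m\theta^{|m|}|\hat f(m)|.
\tag{2.1}
$$

We need Millar's completeness property [12] in the following form.

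**LEMMA 2.1.** *If $\sigma\in H^{-1/2}(\mathbb T)$ and $\langle\psi_n,\sigma\rangle=0$ for all $n$, then $\sigma=0$.*

*Proof.* Put $e_n(t)=e^{-\gamma_n|t|}/(2\gamma_n)$, or $e_n(t)=\min(t,0)$ if $\gamma_n=0$. Consider the single-layer potential
$$
\sum_ne^{-i(\alpha+n)x}\,\langle w^ne_n(-hc-y),\sigma\rangle .
$$
By assumption it vanishes for $y<-h$, hence everywhere below $\Gamma$. Its trace from above is then zero. It is outgoing with parameter $-\alpha$, since any term linear in $y$ has coefficient $-\langle\psi_n,\sigma\rangle=0$. By uniqueness it vanishes in $\Omega$, and the jump relation gives $\sigma=0$. ∎

### 2.2. Expansion in the diffraction order

Put $M=4k$. The quantities $\gamma_n-n$ and $n/\gamma_n$, for $n>M$, extend to holomorphic functions of $1/n$ on $|1/n|\le1/M$. Consequently
$$
\psi_n=e^{n\eta}Z^n\sum_{r\ge0}B_rn^{-r},\qquad Z=we^{hc-\eta},\qquad B_0=e^{\alpha hc}.
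\tag{2.2}
$$
Each $B_r$ is holomorphic in $\mathbb C^*$, and $|B_r|\le CM^r$ on compact sets. Equivalently,
$$
\sum_{r\ge0}B_rn^{-r}=B_0+\int_0^\infty\mathcal B(\cdot,\tau)e^{-n\tau}d\tau,\qquad\mathcal B(\cdot,\tau)=\sum_{r\ge1}\frac{B_r\tau^{r-1}}{(r-1)!},
\tag{2.3}
$$
with $|\mathcal B|\le Ce^{M|\tau|}$. Throughout, $n_1$ denotes an integer larger than $M$.

## 3. From the Rayleigh series to the Rayleigh method

### 3.1. Divergence of the series

The following is essentially the argument of [14]. Note that $0<h-\eta<1/h$.

**LEMMA 3.1.** *There is no $\varepsilon>0$ such that $A_n=O(e^{(\eta-\varepsilon)|n|})$.*

*Proof.* Otherwise $\sum A_nu_n$ converges for $y>\eta-\varepsilon$, and by unique continuation it satisfies the boundary condition near the crests. Since $|a|-h\cosh a\le-\eta$, the series $\sum A_n\psi_n$ converges locally uniformly near the negative real axis. It equals $g$ near $w=-1$, hence along that axis.

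Take $w=-e^a$ and let $a\to+\infty$. The sum of the terms with $\gamma_n>0$ tends to zero. Finitely many terms remain, with moduli $|A_n|e^{na}$. As $|g|=1$, those with $n>0$ vanish. We are left with
$$
A_0e^{i|\gamma_0|h\cosh a}+e^{-i|\gamma_0|h\cosh a}\to0,
$$
which is impossible because $\gamma_0\ne0$. ∎

### 3.2. The welding map

Using principal logarithms, extended by continuity to each closed half-plane, set
$$
L(w)=\log w+hc(w)-\eta,\qquad\ell(v)=v-1-\log v.
$$
Then $Z=e^L$ and $E=e^\ell$. For $v=re^{i\vartheta}$ with $|\vartheta|\le\pi$, put $q(v)=r\sin\vartheta/\vartheta$, and define
$$
\mathcal O=\{q<1\},\qquad\mathcal P=\{q>1\}\subset\{|v|>1\}.
$$
The standard description of the branches of the Lambert function [3] gives the conformal bijections
$$
E:\mathcal O\to\widehat{\mathbb C}\setminus[0,1],\qquad\ell:\mathcal P\to\mathbb C\setminus(-\infty,0],\qquad\ell:\{\operatorname{Im}v<0\}\to\{\operatorname{Im}\lambda<\pi\}\setminus[0,\infty).
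$$
Let $\mathcal D$ be the interior of the curve $Z(\mathbb T)$. It is star-shaped about $0$ and contains $[0,1]$.

Consider $L$ on the boundary of the upper half of the disc $|w|<e^{a_0}$.

- On $(0,e^{a_0})$ it decreases from $+\infty$ to $0$, reached at $e^{-a_0}$, and then increases to $2a_0$.
- On the semicircle $w=e^{a_0+ib}$, its imaginary part $b+\sin b$ increases from $0$ to $\pi$.
- On $(-e^{a_0},0)$ it runs horizontally from $-2\eta+i\pi$ to $-\infty+i\pi$.

By the argument principle, $L$ maps the half-disc conformally into $\{\operatorname{Im}\lambda<\pi\}\setminus[0,\infty)$. Define $V=\ell^{-1}\circ L$ there, with values in the lower half-plane, and extend it by reflection. We obtain a conformal map of $|w|<e^{a_0}$ with
$$
E\circ V=Z,\qquad V(w)=\frac h{2w}+O(1),\qquad V(e^{-a_0})=1.
$$
Let $W=V^{-1}$. The Jordan curve $\Sigma=V(\mathbb T)$ lies in $\mathcal O$, and $E$ maps its interior onto $\widehat{\mathbb C}\setminus\overline{\mathcal D}$.

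For $0\le a<a_0$ we have $0<V(e^a)<1$ and $V(-e^a)=-\varrho(a)$, where
$$
\varrho(a)+1+\log\varrho(a)=h\cosh a-a+\eta .
$$
The two radii that matter are $\rho_c=\varrho(0)$ and $\rho_f=\varrho(a_0)<\rho_c$:
$$
\rho_c+1+\log\rho_c=h+\eta,\qquad\rho_f+1+\log\rho_f=2\eta.
\tag{3.1}
$$

**LEMMA 3.2.** *If $0\le a<a_0$ and $|b|<\pi$, then $|V(e^{a+ib})|<\varrho(a)$.*

*Proof.* The inequality holds for $b=0$ and large $h$. By continuity in $(h,a,b)$, it suffices to exclude equality. Put $\rho=\varrho(a)$ and $h'=h\cosh a$, and suppose $V(-e^{a-i\beta})=-\rho e^{i\vartheta}$ with $\beta,\vartheta\in(0,\pi]$. The equation $\ell(V)=L$ gives
$$
\beta\ge\vartheta+\rho\sin\vartheta,\qquad\rho(1-\cos\vartheta)=h'(1-\cos\beta).
$$
Thus $\rho\ge h'$, and so $\log h\le\log\rho\le\eta-1$. This means $\log(1+H)\le H-1$, which forces $H>2$ and $\rho>\sqrt3>\pi/2$.

Since $V(e^a)<1$, we have $\vartheta\ne\pi$. Then $\rho\sin\vartheta\le\pi-\vartheta$ forces $\vartheta<\pi/2$. It follows that $\beta\ge2\vartheta$, so $1-\cos\beta\ge2(1-\cos\vartheta)$ and $\rho\ge2h'$. But $\rho<h'+\eta<2h'$. ∎

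**LEMMA 3.3.** *If $h<h_\sharp$, then $\min_{\mathbb T}|V|>\rho_f$. If $h>h_\sharp$, then $V(1)<\rho_f$.*

*Proof.* If $\rho_f\ge1$, then $V(1)<\rho_f$. If $\rho_f<1$, then $V(1)-\rho_f$ has the sign of
$$
\chi(h)=\ell(\rho_f)-\ell(V(1))=2\rho_f-h-\eta .
$$
We have $\chi(0^+)=+\infty$, $\eta'=H/h$, and
$$
\chi'=\frac Hh\,\frac{3\rho_f-1}{1+\rho_f}-1.
$$
This is negative while $\rho_f\le1/2$, because $\rho_f>1/3$ implies $\eta>0$, $h>1/2$ and $H/h<3$. If $1/2\le\rho_f\le1$, then $h<2$, so $h-\eta>0.24>\ell(1/2)$ and $\chi<0$. Hence $\chi$ has exactly one zero in the range $\rho_f\le1$, which includes $h\le1$. By (3.1), this zero solves (1.3).

Let $h<h_\sharp$. Then $\rho_f<1/4$ and $\rho_f\le e^{2\eta-1}\le0.82h^2<h/2$. Suppose $V(e^{ib})=\rho_fe^{-i\vartheta}$ with $b,\vartheta\in(0,\pi]$. Then $b=\vartheta-\rho_f\sin\vartheta\ge\frac34\vartheta$, and $\chi>0$ gives $h\sin^2(b/2)<\rho_f\sin^2(\vartheta/2)$. Together these give $\rho_f>9h/16$, a contradiction. ∎

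### 3.3. Stability: strategy and outline

For $\rho>\rho_c$, Lemma 3.2 shows that the curve $W(\partial\mathbb D_\rho)$ lies inside $\mathbb T$. Together with its image under $w\mapsto1/w$, it bounds an annular neighbourhood $\mathcal R_\rho$ of $\mathbb T$. For a Laurent polynomial $\sigma$, put
$$
\|\sigma\|_\rho^2=\int_{|v|=\rho}\big(|\sigma(W(v))|^2+|\sigma(1/W(v))|^2\big)|dv|.
$$
Cauchy's formula gives
$$
|\sigma(w)|\le C\|\sigma\|_\rho\operatorname{dist}(w,\partial\mathcal R_\rho)^{-1/2},\qquad w\in\mathcal R_\rho.
\tag{3.2}
$$
Theorem 1.1 will follow by duality from the next estimate.

**PROPOSITION 3.4.** *Let $h\le20$ and $y_0>h$. There is $\rho_1>\rho_c$ with the following property. For each $\rho\in(\rho_c,\rho_1)$ there are $C$ and $N_0$ such that, for $N\ge N_0$ and $\sigma\in\mathcal T_{N+1}$,*
$$
\|\sigma\|_\rho\le C\max_{|n|\le N}e^{|n|y_0}|\langle\psi_n,\sigma\rangle|+C\Big(\frac{2\rho}h\Big)^N\max_\pm|\hat\sigma(\pm(N+1))|.
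\tag{3.3}
$$

For $\sigma\in\mathcal T_N$, this is uniform stability of the transposed system. Allowing one extra degree will give the geometric rate.

## 4. Proving the stability estimate

The proof has three parts.

1. In Section 4.1 we control the reflection in the wall of a groove. This is the only place where the bound $h\le20$ is used directly.
2. In Section 4.2 we continue the generating function of the moments $\langle\psi_n,\sigma\rangle$ up to the circle $|v|=\rho$.
3. In Section 4.3 we compare it with $\sigma\circ W$ on that circle.

### 4.1. Reflection in the wall of a groove

For $|t|\ge\rho_c$ and $\operatorname{Im}t\ge0$, write $W(t)=e^{-a-ib}$ with $a\ge0$ and $0\le b\le\pi$. Since $L(e^{a+ib})\notin(-\infty,0]$, there is a unique $s(t)\in\mathcal P$ with
$$
\ell(s(t))=L(e^{a+ib})=\ell(t)+2(a+ib).
$$

**LEMMA 4.1.** *If $h\le20$, then $R:=\inf|s(t)|>\rho_c$.*

*Proof.* Write $\rho=\rho_c$. Since $|s|>1$, we may assume $\rho\ge1$, and then $\rho<2h$. The function $1/s$ is continuous, holomorphic in the interior, and tends to zero at infinity. By the maximum principle, it suffices to prove $|s|>\rho$ on the boundary.

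**The real rays.** If $t\ge\rho$, then $b=0$, $a>0$, and $s(t)>t$. If $t\le-\rho$, then $\ell(s)\in(-\infty,-2\eta]+i\pi$, so $\operatorname{Im}s>\pi$. If we had $|s|\le\rho$, then (3.1) would give
$$
\operatorname{Re}s\le-\rho+h-\eta<-\rho+1/h<0.
$$
Hence $\rho^2>\pi^2+(\rho-1/h)^2$, so $\pi^2<2\rho/h<4$, which is false.

**The semicircle.** By continuity, it is enough to exclude $|s|=|t|=\rho$ with $\operatorname{Im}t>0$. In that case $0<b<\pi$, and $a>0$ by Lemma 3.2. Write $t=\rho e^{i(\omega+\delta)}$ and $s=\rho e^{i(\omega-\delta)}$, with $0<\omega<\pi$ and $|\delta|<\pi/2$. The difference and the sum of $\ell(s)$ and $\ell(t)$ give
$$
\begin{aligned}
a&=\rho\sin\omega\sin\delta,&\qquad\rho\sin\omega\cos\delta&=\omega+h\sinh a\sin b,\\
b&=\delta-\rho\cos\omega\sin\delta,&\qquad1-\rho\cos\omega\cos\delta&=\eta-\log\rho-h\cosh a\cos b.
\end{aligned}
$$
Thus $\delta>0$ and $\tan\delta=a/(\omega+h\sinh a\sin b)$. Using $\delta<\tan\delta$ and $\eta<h$, we obtain
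$$
b(\omega+h\sinh a\sin b)+a\log\rho<ah(1-\cosh a\cos b).
\tag{4.1}
$$
If $b\le\pi/2$, the right side is at most $ah(1-\cos b)\le ahb\sin b$, which contradicts (4.1). So $b>\pi/2>\delta$, and therefore $\omega>\pi/2$.

On $|t|=\rho$ we have $\operatorname{Re}\ell(t)\ge-h-\eta$. This gives
$$
\cosh a\,|\cos b|\le1,\qquad\text{that is,}\qquad\tanh a\le\sin b.
\tag{4.2}
$$
In particular, the right side of (4.1) is at most $2ah$.

With $\omega'=\pi-\omega$ we have $b=\delta+a\cot\omega'$ and $\delta\le a/\omega$, so $b\omega'\le2a$. If $10<h\le20$, then $\log\rho>2$, and hence $b\omega+a\log\rho\ge\pi b$. If $h\le10$, then $\omega/h>\pi/20$. In both cases (4.1) yields
$$
F:=2a-b\sin b\,\sinh a>\frac{\pi b}{20}.
\tag{4.3}
$$

We show that this is impossible. The function $b\sin b$ is concave on $[\pi/2,\pi]$, so a lower bound $\mu$ on an interval can be read from its endpoints. Then $F\le(2-\mu)a-\mu a^3/6$. Maximizing this cubic gives the following table.

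| Range of $b$ | $\mu$ | Restriction from (4.2) | Upper bound for $F$ | Lower bound for $\pi b/20$ |
|---|---|---|---|---|
| $[\pi/2,\,2.45]$ | $1.56$ | not needed | $0.221$ | $0.246$ |
| $[2.45,\,2.56]$ | $1.40$ | not needed | $0.371$ | $0.384$ |
| $[2.56,\,2.62]$ | $1.30$ | $a\le0.62$ | $0.383$ | $0.402$ |

Finally, if $b\ge2.62$, then $\sin b<1/2$ and $a<0.55$. By (4.2),
$$
\sinh a\sin b\ge(a+a^3/6)(a-a^3/3)\ge0.94a^2.
$$
Hence $F\le2a-0.94ba^2\le1/(0.94b)<\pi b/20$. Every case contradicts (4.3). ∎

For $v\in\mathcal P$ with $|\operatorname{Im}\ell(v)|<\pi$, let $\hat v\in\mathcal O$ be defined by $\ell(\hat v)=\ell(v)$. This map extends holomorphically near $1$, with $\hat1=1$. On $\mathcal P$ it satisfies
$$
|\hat v|<|v|.
\tag{4.4}
$$
For real $v$ this is clear. For $\operatorname{Im}v>0$, let $\lambda$ move vertically from $\overline{\ell(v)}$ to $\ell(v)$, and follow its preimage $z$ in the upper half-plane. It starts at $\overline{\hat v}$ and ends at $v$. The derivative of $\log|z|$ is $\operatorname{Im}z/|z-1|^2>0$. If $\lambda$ crosses $(0,\infty)$, then $z$ jumps from $(0,1)$ to $(1,\infty)$. This proves (4.4).

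Now put
$$
\mathcal G=\{|\operatorname{Im}\lambda|<\pi,\ \operatorname{Re}\lambda<h\cos(\operatorname{Im}\lambda)-\eta\},\qquad\mathcal H=(-\infty,-2\eta]\pm i\pi.
$$
The set $\mathcal G$ represents one groove and contains $(-\infty,0]$. By boundary correspondence, as in Section 3.2, $L$ maps $\{|w|>1\}\setminus(-\infty,-1)$ conformally onto $\mathbb C\setminus(\overline{\mathcal G}\cup\mathcal H)$.

As $t$ runs over $(-\infty,-\rho_c]$, the point $\ell(s(t))$ covers the upper half of $\mathcal H$. So $\ell(\mathcal P\cap\mathbb D_R)$ avoids $\mathcal H$, and on $\mathcal P\cap\mathbb D_R$ we may define
$$
W_1(v)=\begin{cases}W(\hat v)&\text{if }\ell(v)\in\overline{\mathcal G},\\ L^{-1}(\ell(v))\in\{|w|>1\}&\text{otherwise.}\end{cases}
$$
The two definitions agree on the wall, so $W_1$ is holomorphic. It also extends holomorphically near $1$. For $\rho_c<\rho<R$,
$$
W_1(\mathcal P\cap\overline{\mathbb D_\rho})\subset\mathcal R_\rho.
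\tag{4.5}
$$
In the first case this follows from (4.4). In the second, the definition of $R$ gives $|V(1/W_1(v))|<\rho_c$.

### 4.2. Continuation of the generating function

Choose $\rho_1\in(\rho_c,R)$ with $\rho_1+1+\log\rho_1<y_0+\eta$ and $1\notin(\rho_c,\rho_1)$. Fix $\rho\in(\rho_c,\rho_1)$ and $n_1>M$. If $\rho<1$, everything below concerning $\mathcal P$ can be omitted.

For small $\delta>0$, the star-shaped domain
$$
\mathcal O'=\{q<1+\delta\}\cap\mathbb D_{\rho_1}
$$
satisfies $\ell(\overline{\mathcal O'}\setminus\mathcal O)\subset\mathcal G$.

**The static transform.** For $f$ holomorphic in $\mathbb C^*$ and $v$ near $0$, set
$$
\mathcal C_f(v)=(1-v)\sum_{n>n_1}\langle Z^n,f\rangle E(v)^{-n}=(1-v)G_f(E(v)),
$$
where
$$
G_f(\zeta)=\Big\langle\frac{(Z/\zeta)^{n_1}Z}{\zeta-Z},f\Big\rangle .
$$
This defines $\mathcal C_f$ inside $\Sigma$. By the Plemelj formula, the outer boundary value of $G_f$ at $Z(w)$ exceeds the inner one by $f(w)/(wL'(w))$. Therefore $\mathcal C_f$ continues to $\mathcal O'$, and outside $\Sigma$,
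$$
\mathcal C_f(v)=m(v)f(W(v))+(1-v)G_f(E(v)),\qquad m(v)=-\frac{vW'(v)}{W(v)}.
\tag{4.6}
$$
The function $m$ is holomorphic and nonzero outside $\Sigma$, including at $\infty$.

Fix a Jordan curve $\Sigma'\subset\mathcal O\cap\mathbb D_\rho$ surrounding $\Sigma$. From (4.6) and the maximum principle,
$$
\begin{aligned}
|\mathcal C_f-m\,f\circ W|&\le C\sup_{\mathbb T}|f|&&\text{in }\mathcal O',\text{ on and outside }\Sigma',\\
|\mathcal C_f(v)|&\le C|v|^{n_1+1}\sup_{\mathbb T\cup W(\Sigma')}|f|&&\text{inside }\Sigma'.
\end{aligned}
\tag{4.7}
$$
Near $v=1$, the Cauchy integrals cancel in the difference
$$
\mathcal C_f^\flat(v):=\mathcal C_f(v)-\frac{1-v}{1-\hat v}\,\mathcal C_f(\hat v)=m(v)f(W(v))+\frac{vW_1'(v)}{W_1(v)}f(W_1(v)).
\tag{4.8}
$$
The last expression continues $\mathcal C_f^\flat$ to all of $\mathcal P\cap\mathbb D_R$.

**The Helmholtz transform.** For a Laurent polynomial $\sigma$, set
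$$
Y(v)=(1-v)\sum_{n>n_1}e^{-n\eta}\langle\psi_n,\sigma\rangle E(v)^{-n},\qquad f_{t,v}=\mathcal B(\cdot,\ell(t)-\ell(v))\,\sigma .
$$
For small $v>0$, insert (2.2) and (2.3) and substitute $\tau=\ell(t)-\ell(v)$. This gives
$$
Y(v)=\mathcal C_{B_0\sigma}(v)+(1-v)\int_0^v\mathcal C_{f_{t,v}}(t)\frac{dt}t.
\tag{4.9}
$$
On the segment $t=\xi v$, $0<\xi\le1$, we have $\ell(t)-\ell(v)=(\xi-1)v-\log\xi$, so $|\mathcal B|\le C\xi^{-M}$. By (4.7) the integral converges, and it continues $Y$ to $\mathcal O'$.

On the simply connected set $\mathcal P\cap\mathbb D_R$, define
$$
Y^\flat(v)=\mathcal C^\flat_{B_0\sigma}(v)+(1-v)\int_1^v\mathcal C^\flat_{f_{t,v}}(t)\frac{dt}t.
\tag{4.10}
$$
Then
$$
Y(v)-Y^\flat(v)=\frac{1-v}{1-\hat v}\,Y(\hat v)\qquad\text{on }\mathcal O'\cap\mathcal P.
\tag{4.11}
$$
Indeed, for $v$ near $1$, the integrals in (4.9) at $v$ and $\hat v$ differ by an integral from $\hat v$ to $v$. Split it at $1$, and in one half substitute $t\mapsto\hat t$, using $(1-\hat t)\,d\hat t/\hat t=(1-t)\,dt/t$. This gives (4.11) near $1$, and analytic continuation gives it on $\mathcal O'\cap\mathcal P$.

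### 4.3. Proof of Proposition 3.4

Suppose the estimate fails. Along a sequence $N\to\infty$, there are then $\sigma=\sigma_N\in\mathcal T_{N+1}$ with $\|\sigma\|_\rho=1$ for which both terms on the right of (3.3), taken with $C=1$, tend to zero. By (3.2), Montel's theorem and Lemma 2.1,
$$
\sigma\to0\quad\text{locally uniformly in }\mathcal R_\rho.
\tag{4.12}
$$

Let $\kappa$ be a smooth function of $q$, equal to $0$ for $q\le1+\delta/3$ and to $1$ for $q\ge1+2\delta/3$. Let $Y_N$ be the part of the series for $Y$ with $n\le N$. Since $|1/E|\le\rho e^{1+\rho}<e^{y_0+\eta}$ on $\overline{\mathbb D_\rho}$, we have $Y_N\to0$ uniformly there. Also $Y-Y_N=O(v^{N+1})$ at $0$. Hence
$$
X(v)=e^{-\alpha v}\Big(\frac\rho v\Big)^{N+1}\Big((1-\kappa)(Y-Y_N)+\kappa Y^\flat\Big)
$$
is smooth on $\overline{\mathbb D_\rho}$.

**1) Boundary values.** We claim that, uniformly on $|v|=\rho$,
$$
X=X_\infty+o(1),\qquad X_\infty=\Big(\frac\rho v\Big)^{N+1}e^{\alpha(hc(W)-v)}\,m\,\sigma(W).
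\tag{4.13}
$$
By (4.5), (4.7), (4.8) and (4.12), the first terms of (4.9) and (4.10) equal $m\,(B_0\sigma)(W)+o(1)$ on the supports of $1-\kappa$ and $\kappa$ respectively.

In (4.10), integrate along the real axis, then along a circle of radius slightly less than $\rho$, and then radially. In both integrals, the integrand tends to zero uniformly where $|t|\le\rho-\varepsilon$, for each $\varepsilon>0$. By (3.2), it is $O((\rho-|t|)^{-1/2})$ near the endpoint. So both integrals tend to zero uniformly, which proves (4.13).

**2) $X$ is almost holomorphic.** Let $S=\overline{\mathbb D_\rho}\cap\operatorname{supp}\nabla\kappa$, a compact subset of $\mathcal O'\cap\mathcal P$. By (4.4), $|\hat v|\le\theta|v|$ on $S$ for some $\theta<1$.

Since $Y_N/(1-v)$ is a function of $E(v)$, identity (4.11) remains true with $Y$ replaced by $Y-Y_N$ on both sides. As $\kappa(\hat v)=0$, it follows that
$$
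\|\bar\partial X\|_\infty\le C\theta^N\sup_{v\in S}|X(\hat v)|.
$$
By (4.13), $X$ is bounded in $L^2(\partial\mathbb D_\rho)$. The Cauchy–Pompeiu formula therefore gives
$$
\sup_{v\in S}|X(\hat v)|\le C+C\|\bar\partial X\|_\infty .
$$
The two inequalities imply $\|\bar\partial X\|_\infty\to0$. Subtracting the Cauchy transform of $\bar\partial X$, we get $X=X_0+o(1)$ uniformly, with $X_0$ holomorphic in $\mathbb D_\rho$ and continuous on its closure.

**3) Orthogonality.** Since $V-hc$ is holomorphic at $w=0$, the function $X_\infty$ is holomorphic in $|v|\ge\rho$, including at $\infty$. Moreover,
$$
|X_\infty(\infty)|\le C(2\rho/h)^{N+1}|\hat\sigma(-N-1)|\to0.
$$
In $L^2(\partial\mathbb D_\rho)$, the functions $X_\infty-X_\infty(\infty)$ and $X_0$ are orthogonal, and their difference tends to zero. Hence $X_\infty\to0$, and so $\sigma(W)\to0$, in that space. By symmetry, $\sigma(1/W)\to0$ as well. This contradicts $\|\sigma\|_\rho=1$. ∎

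## 5. Estimates for finite Rayleigh sums

In this section $h>0$ is arbitrary. For $U=\sum_{|n|\le N}d_n\psi_n$, put
$$
p_r(\zeta)=\sum_{n>n_1}n^{-r}d_ne^{n\eta}\zeta^n,\qquad U_+(w)=\sum_{m\ge1}\hat U(m)w^m.
$$
Constants may depend on $n_1$, but not on $U$, $N$ or $r$.

### 5.1. An interior estimate

**LEMMA 5.1.** *For each compact $\mathcal K\subset\mathcal D$ there is $\theta<1$, independent of $n_1$, such that*
$$
\sup_{\mathcal K}|p_r|\le Cn_1^{-r}[U]_\theta,\qquad\max_{|n|\le n_1}|d_n|\le C[U]_\theta .
$$

*Proof.* The second bound follows from (2.1) on a horizontal line above the crests.

For the first, we may take $\mathcal K=e^{-2\varepsilon}\overline{\mathcal D}$. Green's formula on one period of $\Gamma+(0,\varepsilon)$ gives, for $n>M$,
$$
4\pi\gamma_nd_n=\int\big(u[U]\,\partial_\nu u_n^{-1}-u_n^{-1}\partial_\nu u[U]\big)\,ds.
$$
By (2.1) and Section 2.2, this has the form
$$
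d_ne^{n\eta}=\int_0^{2\pi}F(x,n)\big(e^\varepsilon/Z(e^{ix})\big)^ndx,
$$
where $F$ is holomorphic in $|1/n|\le1/M$ and bounded by $C[U]_\theta$.

Represent $F$ as in (2.3) and sum the geometric series under the integral. This shows that $\sum_{n>n_1}F(x,n)z^n$ continues to $\mathbb C\setminus[1,\infty)$ and is $O([U]_\theta)$ on compact subsets. For $\zeta\in\mathcal K$, the point $z=\zeta e^\varepsilon/Z(e^{ix})$ stays in such a subset. This proves the bound for $p_0$.

By the maximum principle, the same bound holds for $\zeta^{-n_1}p_0$. The general case follows from $p_{r+1}(\zeta)=\int_0^1p_r(\xi\zeta)\,d\xi/\xi$. ∎

The curve $Z(\{|w|=e^{-a_0}\})$ lies in $\mathcal D$. Indeed, $L(e^{-a_0+ib})=H(\cos b-1)+i(b-\sin b)$, and for $|b|\le\pi$,
$$
H(\cos b-1)<h\cos b-\eta\le h\cos(b-\sin b)-\eta.
$$
Fix a Jordan curve $\Sigma'\subset\mathcal O$ surrounding $\Sigma$, and let $\mathcal K=Z(\{|w|=e^{-a_0}\})\cup E(\Sigma')$. From now on, $\theta$ is a constant for which Lemma 5.1 and its mirror image hold on this $\mathcal K$.

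### 5.2. Laurent coefficients in the welding variable

Let $\Pi_J$ be the projection of a Laurent series onto the powers $v^{-j}$ with $n_1<j\le J$. Let $|\cdot|_\rho$ be the root mean square on $|v|=\rho$. Define
$$
\varphi_r=\Pi_N\big(e^{\alpha v}p_r(E(v))\big),\qquad\varphi=\varphi_0,\qquad\Phi_U=\big(e^{\alpha(V-hc)}U_+\big)\circ W.
$$
By Lemma 3.2, $\Phi_U$ is holomorphic in $|v|>\rho_f$, including at $\infty$. The projection $\Pi_J\Phi_U$ depends only on $\hat U(1),\dots,\hat U(J)$. Since $(1-v)\,dv/v=-dE/E$, the residue theorem gives
$$
d_ne^{n\eta}=\frac1{2\pi i}\oint\varphi(v)e^{-\alpha v}E(v)^{-n}(1-v)\frac{dv}v,\qquad n>n_1,
\tag{5.1}
$$
over any circle centred at $0$.

**LEMMA 5.2.** *Let $\rho>\rho_f$ and $\varepsilon>0$, and choose $a\in(0,a_0)$ with $\varrho(a)<\rho$. If $n_1$ is large enough, then on $1\le|w|\le e^a$,*
$$
e^{\alpha(V-hc)}U_+=\varphi(V)+\sum_{r\ge1}\frac{B_r}{B_0}\varphi_r(V)+O([U]_\theta).
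\tag{5.2}
$$
*Moreover, with the supremum taken over this annulus and over $W(\partial\mathbb D_\rho)$,*
$$
\sum_{r\ge1}\sup\Big|\frac{B_r}{B_0}\Big|\,|\varphi_r|_\rho\le\varepsilon|\varphi|_\rho,
\tag{5.3}
$$
*and for every $J$,*
$$
|\Pi_J(\Phi_U-\varphi)|_\rho\le\varepsilon|\varphi|_\rho+C[U]_\theta.
\tag{5.4}
$$

*Proof.* Put $U'=\sum_{n>n_1}d_n\psi_n=\sum_rB_r\,p_r(Z)$. Lemma 5.1 gives $U'=O([U]_\theta)$ on $|w|=e^{-a_0}$. Its mirror image gives $U-U'=O([U]_\theta)$ on $|w|=e^{a_0}$. The first bound controls the nonpositive Laurent part of $U'$, and the second controls the positive part of $U-U'$. Hence $U_+=U'+O([U]_\theta)$ on $1\le|w|\le e^a$.

The function $e^{\alpha v}p_r(E(v))-\varphi_r$ consists of an entire part and the powers $v^{-1},\dots,v^{-n_1}$. Both are given by Cauchy integrals of $e^{\alpha v}p_r(E(v))$ over $\Sigma'$. So this function is $O(n_1^{-r}[U]_\theta)$ on $V(\{1\le|w|\le e^a\})$. Summing over $r$ gives (5.2).

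Write $\varphi_r=\sum_j\varphi_{r,j}v^{-j}$. The identity $p_r=\zeta p_{r+1}'$ gives, for $j>n_1$,
$$
j\varphi_{r+1,j}+\alpha\varphi_{r+1,j+1}=\varphi_{r,j}-\varphi_{r,j+1}.
$$
Therefore $(n_1-k\rho)|\varphi_{r+1}|_\rho\le(1+\rho)|\varphi_r|_\rho$. The bound $|B_r|\le CM^r$ does not involve $n_1$, so (5.3) holds for large $n_1$.

Finally, multiply (5.2) by $v^{j-1}$ and integrate over $V(\{|w|=e^a\})$. By Lemma 3.2, the error contributes $O(\varrho(a)^j[U]_\theta)$. For the other terms, move the contour to $|v|=\rho$. Bessel's inequality and (5.3) then give (5.4). ∎

## 6. Convergence and divergence of Rayleigh's method

### 6.1. Above the crests: proof of Theorem 1.1

Proposition 3.4, applied to $\mathcal T_N$, shows that the transpose of the square matrix in (1.2) is injective for large $N$. So the matrix is invertible.

For a point $P$ with $y\ge y_0$, let $\sigma^N\in\mathcal T_N$ solve
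$$
\langle\psi_n,\sigma^N\rangle=u_n(P),\qquad|n|\le N.
$$
Then $u^N(P)=\langle U^N,\sigma^N\rangle=\langle g,\sigma^N\rangle$.

Fix $\rho_c<\rho<\rho'<\rho_1$. Since $|u_n(P)|\le Ce^{-|n|y_0}$, the proposition gives $\|\sigma^N\|_{\rho'}\le C$, uniformly in $P$. Evaluating $v^{-N}\sigma^N(W^{\pm1})$ at infinity, we get $|\widehat{\sigma^N}(\pm N)|\le C(h/(2\rho'))^N$.

The moments of $\sigma^{N+1}-\sigma^N$ vanish for $|n|\le N$. A second application of the proposition yields
$$
\|\sigma^{N+1}-\sigma^N\|_\rho\le C(\rho/\rho')^N.
$$
So $\sigma^N$ converges on $\mathbb T$, at this rate, to a function $\sigma$ with $\langle\psi_n,\sigma\rangle=u_n(P)$ for all $n$.

The continuous functionals $f\mapsto\langle f,\sigma\rangle$ and $f\mapsto u[f](P)$ on $H^{1/2}(\mathbb T)$ agree on every $\psi_n$. By Lemma 2.1 they coincide. Hence
$$
|u^N(P)-u(P)|=|\langle g,\sigma^N-\sigma\rangle|\le C(\rho/\rho')^N.\qquad∎
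$$

**REMARK 6.1.** The proof applies to any datum $g\in H^{1/2}(\mathbb T)$. Taking the moments $\delta_{nm}$ instead of $u_n(P)$, it also shows that the solutions of the transposed system converge uniformly on the whole surface for $h\le20$.

### 6.2. Inside the grooves: proof of Theorem 1.3

**Convergence.** Let $h<h_\sharp$. By Lemma 3.3, we can choose $\rho_f<\rho<\min_{\mathbb T}|V|$. Apply Lemma 5.2 to $U^N$, with $\varepsilon=1/2$ and $J=N$. By (1.2), $\Pi_N\Phi_{U^N}=\Pi_N\Phi_g$, which is bounded because $g_+$ is entire. Thus
$$
|\varphi|_\rho\le C(1+[U^N]_\theta).
$$
For small $a'>0$ we have $|V|>\rho$ on $|w|=e^{a'}$, so (5.2) and (5.3) give the same bound for $U_+^N$ on that circle. Together with the mirror estimate, this yields
$$
|\widehat{U^N}(m)|\le Ce^{-a'|m|}(1+[U^N]_\theta),\qquad|m|>N.
$$
The remaining Fourier coefficients are those of $g$. Hence $[U^N]_\theta\le C+Ce^{-a'N}[U^N]_\theta$, and $[U^N]_\theta$ is bounded. It follows that $U^N\to g$ geometrically in $C^2(\mathbb T)$. Well-posedness and elliptic regularity give geometric convergence of $u^N$ to $u$, uniformly on $\overline\Omega$.

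**Divergence.** Let $h>h_\sharp$, and suppose that $\limsup\|U^N\|_{L^2}^{1/N}\le1$. Since $U^N-g$ has no Fourier modes with $|m|\le N$, estimate (2.1) shows that $A_n^N\to A_n$ for each $n$.

By Lemma 3.3, there is an arc $I\subset\mathbb T$ on which $|V|\le v_*<\rho_f$. Fix $\rho\in(\rho_f,\rho_f/\theta)$. By Cauchy–Schwarz, a polynomial $\phi$ in $1/v$ of degree at most $N$ satisfies
$$
|\phi(v)|\le(1-|v|^2/\rho^2)^{-1/2}(\rho/|v|)^N|\phi|_\rho,\qquad0<|v|<\rho.
\tag{6.1}
$$
Put $C_*=(1-v_*^2/\rho^2)^{-1/2}$, and choose $\varepsilon$ with $(1+2C_*)\varepsilon\le1/2$.

Apply Lemma 5.2 to $U=U^N-U^{N-1}$. This function has no Fourier modes with $|m|<N$. So $\Pi_{N-1}\Phi_U=0$ and $[U]_\theta\le C\theta^N\|U\|_{L^2}$, and (5.4) gives
$$
|\Pi_{N-1}\varphi|_\rho\le\varepsilon|\varphi|_\rho+C\theta^N\|U\|_{L^2}.
$$
It remains to bound the top coefficient $\mu$ in $\varphi=\mu v^{-N}+\Pi_{N-1}\varphi$. At some point of $I$ we have $|U_+|\le C\|U\|_{L^2}$. Evaluating (5.2) there, and using (5.3) and (6.1), we obtain
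$$
|\mu|\rho^{-N}\le C(v_*/\rho)^N\|U\|_{L^2}+C_*\big(|\Pi_{N-1}\varphi|_\rho+\varepsilon|\varphi|_\rho\big).
$$
Choose $\max(v_*,\theta\rho)<t<t'<\rho_f$. The last two inequalities and the growth assumption give $|\varphi|_\rho\le C(t/\rho)^N$.

By (6.1), $|\varphi|\le C(t/t')^N$ on $|v|=t'$. By (3.1), on the same circle,
$$
|1/E|\le t'e^{1+t'}=e^{2\eta-\varepsilon'}\quad\text{for some }\varepsilon'>0.
$$
Formula (5.1) now gives
$$
|A_n^N-A_n^{N-1}|\le C(t/t')^Ne^{(\eta-\varepsilon')n},\qquad n>n_1,
$$
where $A_n^N=0$ for $|n|>N$. Sum over $N$, and argue in the same way for negative $n$. We find $A_n=O(e^{(\eta-\varepsilon')|n|})$, which contradicts Lemma 3.1. ∎

## 7. Conclusion

### 7.1. Arbitrary depth

Convergence above the crests for $h>20$ remains open. Our proof gives it at every depth for which the conclusion of Lemma 4.1 holds, and that condition involves neither $k$ nor $\alpha$. A formal expansion near the crest suggests that the condition fails for very large $h$, so the all-depth assertion of [17] would need a different argument. We have also left open the behaviour on the surface at $h=h_\sharp$.

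### 7.2. Other gratings

The welding exists for every analytic profile, although it is not explicit in general. It would be of interest to know which profiles satisfy an analogue of Lemma 4.1, and what the thresholds are for sound-hard and penetrable gratings.
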